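\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\bU}{{\mathbf U}}

\begin{document}

\title{A Short Proof of Aldous's Lower Bound for the Largest Common Subtree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aldous proved that two independent uniform binary trees on $n$ labeled leaves have a common subtree of expected size $\Omega(n^\beta)$ for every $\beta<\beta_0=(\sqrt3-1)/2$.
We give a short induction, based on one exact P\'olya urn identity used twice, which needs no limit distribution or concentration estimate.
It yields the explicit bound $\frac12 n^{\beta_0}$ for all $n\ge3$.
\end{abstract}

\section{Introduction}

Leaf-labeled binary trees are the basic objects of phylogenetics, and one measure of the similarity of two such trees is the number of leaves on which they agree.
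Here a {\em tree} is a finite unrooted tree whose vertices have degree $1$ (leaves) or $3$ (branchpoints), and whose leaves carry distinct labels.
Trees related by a label-preserving isomorphism are regarded as equal.
A tree with $k\ge2$ leaves has $2k-3$ edges.

For a set $S$ of at least two leaves of $\bt$, the {\em induced subtree} $\bt|S$ is the union of the paths between elements of $S$, with its degree-$2$ vertices suppressed.
If $\bt|S=\bt'|S$, this tree is a {\em common subtree} (or agreement subtree) of $\bt$ and $\bt'$.
Write $\kappa(\bt,\bt')$ for the greatest number of leaves in a common subtree, and let $\bT_n,\bT'_n$ be independent uniform trees with leaf-set $\{1,\ldots,n\}$.
The growth rate of $\Ex\kappa(\bT_n,\bT'_n)$ is unknown, but there are the following bounds.
\begin{itemize}
\item Bryant, McKenzie and Steel \cite{bryant} obtained an upper bound of order $n^{1/2}$. Budzinski and S\'enizergues \cite{BS} lowered it to $n^{1/2-\varepsilon}$ for a small $\varepsilon>0$.
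\item Bernstein et al.\ \cite{bernstein} obtained a lower bound of order $n^{1/8}$. Aldous \cite[Theorem 1]{aldous} raised it to $n^\beta$ for every $\beta<\beta_0:=(\sqrt3-1)/2=0.366\ldots$.
\item Khezeli \cite{khezeli} reached the numerically computed exponent $0.4464$ by a more elaborate recursion, which splits trees at centroids.
\end{itemize}
We prove Aldous's theorem in the following explicit form, which includes the endpoint $\beta=\beta_0$.

\begin{Theorem}\label{T:1}
For all $n\ge3$,
\[ \Ex\,[\,2\kappa(\bT_n,\bT'_n)-3\,]\ \ge\ (2n-3)^{\beta_0}. \]
In particular $\Ex\kappa(\bT_n,\bT'_n)\ge\frac12 n^{\beta_0}$, so $\Ex\kappa(\bT_n,\bT'_n)=\Omega(n^\beta)$ for all $\beta\le\beta_0$.
\end{Theorem}

Our aim is a simpler proof; we do not recover Khezeli's larger exponent.

\subsection{Background and related methodology}

The recursion we use is due to Aldous \cite{aldous}: split each tree at the branchpoint of three marked leaves, discard the labels that fall in non-corresponding branches, and recurse in the three pairs of branches.
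To analyze it, he finds the Dirichlet limit of the branch sizes by Stirling's formula, controls the intersections by a hypergeometric concentration estimate, and applies optional sampling to a submartingale stopped at a large cutoff.
Khezeli \cite{khezeli} observed that induction on $n$ can replace the submartingale, and we follow him in this.
His version retains the Dirichlet limit and the hypergeometric estimate, along with the cutoff and the slack in the exponent that absorb their errors.

We remove all of these asymptotic steps. The main observation is that the intersection of two corresponding branches is itself the set of labels in a branch of a smaller uniform tree.
So an exact calculation for one tree can simply be applied twice.
That calculation is of a standard kind: growing a tree by leaf insertion goes back to R\'emy \cite{remy}, its connection with P\'olya urns is well known (see e.g.\ \cite{PRR}), and the function $h$ below is a ratio of Gamma functions of the sort commonly used for urns (see e.g.\ \cite{mori}).
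No result from these papers is assumed.

\subsection{Outline of the proof}

We count edges rather than leaves, because edges add exactly when three branches are joined.
In place of a power of $m$ we use the increasing function
\begin{equation}\label{h}
h(0)=1,\qquad h(m+1)=\Bigl(1+\frac{\sqrt3-1}{2m+1}\Bigr)h(m),
\end{equation}
which grows like $m^{\beta_0}$.
Passing from a tree to one of its branches divides the mean of $h$ by $\sqrt3$ (Lemma \ref{L:urn}).
Doing so in both trees costs at most a factor $3$, and this is repaid by the three branches (Proposition \ref{P:main}).

\section{Preliminaries}

\subsection{Growing and splitting}

A tree on $S\cup\{x\}$, where $x\notin S$ and $|S|\ge2$, arises in exactly one way from a tree on $S$ by subdividing an edge and attaching the leaf $x$ there.
So a uniform tree can be grown by inserting its leaves in any prescribed order, each at a uniformly chosen edge.
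Inserting the elements of a given subset first, we get the {\em consistency property}:
\begin{quote}
the subtree of a uniform tree induced by a fixed set of leaves is uniform.
\end{quote}

Now let $\bt$ have leaf-set $A\cup\{a_1,a_2,a_3\}$, where the $a_i$ are distinct and not in $A$.
The paths between $a_1,a_2,a_3$ meet at a single branchpoint.
Cut $\bt$ there, leaving in each piece a copy of the branchpoint as a leaf with a new label $o$.
The piece containing $a_i$ is the $i$th {\em branch} $\bt_i$; write its leaf-set as $A_i\cup\{a_i,o\}$.
Two facts about this operation will be used.
\begin{itemize}
\item[(a)] Splitting is a bijection from trees on $A\cup\{a_1,a_2,a_3\}$ to ordered partitions $(A_1,A_2,A_3)$ of $A$, with empty parts allowed, together with a tree on each $A_i\cup\{a_i,o\}$.
The inverse identifies the three leaves $o$.
Hence the branches of a uniform tree are uniform, given the partition.
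\item[(b)] Splitting commutes with taking induced subtrees: for $S\subseteq A$, the $i$th branch of $\bt|(S\cup\{a_1,a_2,a_3\})$ is $\bt_i|((S\cap A_i)\cup\{a_i,o\})$.
Indeed the paths from the cut point to the three $a_i$ are all retained, so that point keeps degree $3$ and the pruning takes place within each branch.
\end{itemize}

\subsection{The urn calculation}

\begin{Lemma}\label{L:urn}
For a uniform tree on $A\cup\{a_1,a_2,a_3\}$ with $|A|=m\ge0$, and for each $i$,
\[ \Ex\, h(|A_i|)=h(m+1)/\sqrt3 . \]
\end{Lemma}

\begin{proof}
Grow the tree from the star on $a_1,a_2,a_3$, and let $J_k$ be the number of the first $k$ inserted leaves that lie in branch $i$.
At that time the branch has $2J_k+1$ of the $2k+3$ edges.
So the next leaf joins it with probability $(2J_k+1)/(2k+3)$, in which case $h(J_k)$ increases by $(\sqrt3-1)h(J_k)/(2J_k+1)$.
The factors $2J_k+1$ cancel, leaving
\[ \Ex\, h(J_{k+1})=\Bigl(1+\frac{\sqrt3-1}{2k+3}\Bigr)\Ex\, h(J_k). \]
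By (\ref{h}), the sequence $h(k+1)/\sqrt3$ obeys the same recursion. Both sequences equal $1$ at $k=0$.
\end{proof}

\section{Proof of Theorem \ref{T:1}}

For two trees on the same leaf-set, with two marked leaves, let $N(\bt,\bt')$ be the greatest number of {\em edges} in a common subtree containing both marked leaves.

\subsection{The construction}

Let $\bt,\bt'$ have leaf-set $A\cup\{a_1,a_2,a_3\}$, with $a_1,a_2$ marked.
Split both trees, obtaining partitions $(A_i)$ and $(A'_i)$, and put $C_i=A_i\cap A'_i$.
Let $\mathbf u_i$ and $\mathbf u'_i$ be the subtrees of $\bt_i$ and $\bt'_i$ induced by $C_i\cup\{a_i,o\}$, with $a_i,o$ marked.
Then
\begin{equation}\label{glue}
N(\bt,\bt')\ \ge\ \sum_{i=1}^3N(\mathbf u_i,\mathbf u'_i).
\end{equation}
To see this, choose an optimal common subtree of each pair $(\mathbf u_i,\mathbf u'_i)$, with leaf-set $S_i\cup\{a_i,o\}$, and let $S=S_1\cup S_2\cup S_3$.
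Since $S\cap A_i=S_i=S\cap A'_i$, fact (b) shows that the subtrees of $\bt$ and $\bt'$ induced by $S\cup\{a_1,a_2,a_3\}$ both have the three chosen trees as their branches.
By (a) they are equal, and their number of edges is the right side of (\ref{glue}).

\subsection{Analysis of the construction}

\begin{Proposition}\label{P:main}
If $\bT,\bT'$ are independent uniform trees on a given set of two marked and $m\ge0$ unmarked leaves, then $\Ex N(\bT,\bT')\ge h(m)$.
\end{Proposition}

\begin{proof}
For $m=0$ both trees are a single edge, and $N=1=h(0)$.
Assume the claim for $0,\ldots,m$, and consider $m+1$ unmarked leaves.
Fix one of them as $a_3$, let $A$ consist of the other $m$, and apply the construction to get sets $C_i$ and trees $\bU_i,\bU'_i$.

Given both partitions, $\bU_i$ and $\bU'_i$ are independent uniform trees on $C_i\cup\{a_i,o\}$, by (a) and consistency.
As $|C_i|\le m$, the induction hypothesis and (\ref{glue}) give
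\begin{equation}\label{rec}
\Ex N(\bT,\bT')\ \ge\ \sum_{i=1}^3\Ex\, h(|C_i|).
\end{equation}

Now condition instead on $\bT$ alone, which fixes $A_i$.
The tree $\bT'|(A_i\cup\{a_1,a_2,a_3\})$ is uniform by independence and consistency, and by (b) its $i$th branch has leaf-set $C_i\cup\{a_i,o\}$.
Lemma \ref{L:urn}, applied to this tree, gives
\[ \Ex\,[\,h(|C_i|)\mid\bT\,]=h(|A_i|+1)/\sqrt3\ \ge\ h(|A_i|)/\sqrt3 . \]
Taking expectations and applying Lemma \ref{L:urn} to $\bT$, we get $\Ex\, h(|C_i|)\ge h(m+1)/3$.
So the sum in (\ref{rec}) is at least $h(m+1)$.
\end{proof}

\subsection{Completing the proof}

Since $0<\beta_0<1$ and $2\beta_0=\sqrt3-1$, Bernoulli's inequality gives
\[ \frac{h(k+1)}{h(k)}=1+\frac{2\beta_0}{2k+1}\ \ge\ \Bigl(\frac{2k+3}{2k+1}\Bigr)^{\beta_0}. \]
The product over $0\le k<m$ telescopes, so $h(m)\ge(2m+1)^{\beta_0}$.
Mark the leaves $1$ and $2$ of $\bT_n$ and $\bT'_n$. By Proposition \ref{P:main},
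\[ \Ex\,[\,2\kappa(\bT_n,\bT'_n)-3\,]\ \ge\ \Ex N(\bT_n,\bT'_n)\ \ge\ h(n-2)\ \ge\ (2n-3)^{\beta_0}. \]
The remaining assertions follow because $2n-3\ge n$ for $n\ge3$. \qed

\section{Two remarks}

\paragraph{A greedy algorithm suffices.}
Start with the two marked leaves and scan the other labels in a fixed order, keeping a label whenever the two trees still agree after it is added.
The first label scanned, $a_3$, is always kept.
By (a) and (b), a later label is kept exactly when it lies in some $C_i$ and is kept by the same algorithm run on $(\mathbf u_i,\mathbf u'_i)$.
So the number of edges in the greedy common subtree satisfies (\ref{glue}) with equality.
The proof above therefore shows that this subtree already has at least $\frac12n^{\beta_0}$ leaves in expectation.

\paragraph{More than two trees.}
For $r$ independent uniform trees, replace $\sqrt3$ by $3^{1/r}$ in (\ref{h}) and Lemma \ref{L:urn}, and let $C_i$ be the intersection of the $r$ sets $A_i$.
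Applying the lemma once for each tree again gives $\Ex\, h(|C_i|)\ge h(m+1)/3$.
Hence Theorem \ref{T:1} holds for subtrees common to all $r$ trees, with exponent $(3^{1/r}-1)/2$.
For $r=1$ the exponent is $1$ and the bound on the number of edges is an equality.

\begin{thebibliography}{9}

\bibitem{aldous}
David J. Aldous.
\newblock On the largest common subtree of random leaf-labeled binary trees.
\newblock {\em SIAM J. Discrete Math.}, 36(1):299--314, 2022. arXiv:2006.10545.

\bibitem{bernstein}
Daniel Irving Bernstein, Lam Si Tung Ho, Colby Long, Mike Steel, Katherine St.~John, and Seth Sullivant.
\newblock Bounds on the expected size of the maximum agreement subtree.
\newblock {\em SIAM J. Discrete Math.}, 29(4):2065--2074, 2015.

\bibitem{bryant}
David Bryant, Andy McKenzie, and Mike Steel.
\newblock The size of a maximum agreement subtree for random binary trees.
\newblock In {\em Bioconsensus}, DIMACS Series, volume 61. Amer. Math. Soc., 2003.

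\bibitem{BS}
Thomas Budzinski and Delphin S\'enizergues.
\newblock Maximum agreement subtrees and H\"older homeomorphisms between Brownian trees.
\newblock {\em J. \'Ec. polytech. Math.}, 11:395--430, 2024.

\bibitem{khezeli}
Ali Khezeli.
\newblock An improved lower bound on the largest common subtree of random leaf-labeled binary trees.
\newblock arXiv:2208.05148, 2022.

\bibitem{mori}
Tam\'as F. M\'ori.
\newblock The maximum degree of the Barab\'asi--Albert random tree.
\newblock {\em Combin. Probab. Comput.}, 14(3):339--348, 2005.

\bibitem{PRR}
Erol A. Pek\"oz, Adrian R\"ollin, and Nathan Ross.
\newblock Generalized gamma approximation with rates for urns, walks and trees.
\newblock {\em Ann. Probab.}, 44(3):1776--1816, 2016.

\bibitem{remy}
Jean-Luc R\'emy.
\newblock Un proc\'ed\'e it\'eratif de d\'enombrement d'arbres binaires et son application \`a leur g\'en\'eration al\'eatoire.
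\newblock {\em RAIRO Inform. Th\'eor.}, 19(2):179--195, 1985.

\end{thebibliography}

\end{document}
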